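\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:pairs}}
\newtheorem*{thmB}{Theorem~\ref{thm:oddclass}}
\newtheorem*{thmC}{Theorem~\ref{thm:alldegrees}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exm}{Example}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[$2$-Selmer ranks and class groups]{On the exact range of the class group bounds for $2$-Selmer ranks}
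\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under local hypotheses, the $2$-Selmer rank $s$ of an elliptic curve over a number field of degree $d$ is known to satisfy $n\le s\le n+d$, where $n$ is a class group rank attached to its cubic $2$-division field. We prove the converse in every even degree: all such pairs $(n,s)$ occur. Every value of $s-n$ occurs in every degree and signature, and in even degree it occurs over a field of odd narrow class number. We also prove an identity which, over fields in which $2$ is inert, recovers $n$ from the Selmer groups of a finite set of quadratic twists of a suitable curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field of degree $d$ and let $E:y^2=F(x)$ be an elliptic curve over $K$, with $F$ a monic irreducible cubic. The rank of $E(K)$ is at most $s(E)=\dim\Sel_2(E)$ (all dimensions are over $\FF_2$). The descent which computes $s(E)$ takes place in the cubic field $A_K=K[x]/(F)$, so one expects a relation with the class group of that field.

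Brumer and Kramer \cite{BK} obtained an upper bound of this kind, and Li \cite{Li} found a lower bound for certain curves over $\QQ$. Barrera Salazar, Pacetti and Tornar\'ia \cite{BPT} introduced a modified class group $\Cl_*(A_K,E)$ and a local condition $(\dagger)$. Put
\[
 n(E)=\dim\Cl_*(A_K,E)[2]-\dim\Cl(K)[2].
\]
Their main theorem \cite[Theorem 2.16]{BPT} says that if $K$ has odd narrow class number and $E$ satisfies $(\dagger)$ at all finite places, then
\begin{equation}\label{eq:bound}
 n(E)\le s(E)\le n(E)+d.
\end{equation}
Yoo and Yu \cite{YY} proved \eqref{eq:bound} for every $K$ (their expression for $n(E)$ agrees with ours by \cite[\S2]{YY}). A version for hyperelliptic Jacobians is given in \cite{BPT2}.

The authors of \cite{BPT} expect \eqref{eq:bound} to be sharp, and they check this numerically over three fields, of degrees $1$, $2$ and $3$. Our first result turns their theorem into an equivalence in every even degree.

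\begin{thmA}
Let $d$ be even and let $n,s\ge0$ be integers. There is a number field $K$ of degree $d$ and an elliptic curve $E/K$ with $E(K)[2]=0$, satisfying $(\dagger)$ at all finite places, such that $n(E)=n$ and $s(E)=s$, if and only if
\[
 n\le s\le n+d.
\]
\end{thmA}

The whole interval is also reached under the original hypotheses.

\begin{thmB}
Let $d$ be even and $0\le j\le d$. There is a field $K$ of degree $d$ with odd narrow class number, and a curve $E/K$ satisfying \cite[Hypotheses 2.1]{BPT}, such that
\[
 \dim\Sel_2(E)=\dim\Cl_*(A_K,E)[2]+j.
\]
\end{thmB}

If the class number is left free we can treat all degrees, and a single family of twists fills the interval. The \emph{admissible} curves of Definition~\ref{def:adm} satisfy $(\dagger)$ everywhere. Their \emph{inert twists} are again admissible, and have the same cubic field and the same group $\Cl_*$.

\begin{thmC}
For every $d\ge2$ and every signature of degree $d$ there are infinitely many fields $K$ of that signature carrying an admissible curve $E$ whose inert twists have all the Selmer ranks $n(E),n(E)+1,\dots,n(E)+d$.
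\end{thmC}

Thus no other invariant of $A_K/K$ can confine the Selmer rank to a shorter interval in general. On average over twists, however, the interval can be much shorter. Suppose that $2$ is unramified in $K$, with $g$ places above it, and that the admissible curve $E$ is given by an Eisenstein polynomial at each of them. Theorem~\ref{thm:mass} gives an explicit finite set $\cT$ of inert twists on which the mean of $2^{s-n}$ is less than $3^g$, whereas \eqref{eq:bound} gives $2^d$. For $g=1$ the set $\cT$ has $2^d+2$ elements, and we obtain the identity
\[
 \sum_{E'\in\cT}|\Sel_2(E')|=3\cdot2^{d}\cdot2^{n(E)}.
\]
The same method shows that the lower bound in \eqref{eq:bound} is attained over \emph{every} field of odd discriminant (Corollary~\ref{coro:lower}).

We do not prove that \eqref{eq:bound} is sharp over each individual field. The upper bound over an arbitrary given $K$ remains open, as does the lower bound in general when $2$ ramifies. We also do not prove Theorems~\ref{thm:pairs} and \ref{thm:oddclass} in odd degree. For $d=1$ the first would imply that class groups of cubic fields have unbounded $2$-rank; see \cite{BSSS} for the state of that problem.

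The comparison of Selmer groups through Lagrangian subspaces, and the use of auxiliary primes, come from Mazur--Rubin \cite{MR} and Poonen--Rains \cite{PR}; see \cite{DV} for the analogue for class groups. Our treatment of quadratic extensions follows Kramer \cite{Kr}, whose method is developed further in \cite{Yu,MP}. The construction of unramified classes by interpolation is in the tradition of \cite{Na}. In Theorems~\ref{thm:pairs} and \ref{thm:oddclass} we use the average size of $\Sel_2$ found by Bhargava, Shankar and Wang \cite{BSW}, and in the second also a theorem of Ho, Shankar and Varma \cite{HSV}.

Section~\ref{s:local} describes the local Kummer images of all twists of an Eisenstein curve. Section~\ref{s:global} expresses $s(E)-n(E)$ as the dimension of an intersection. Section~\ref{s:twists} proves the identity above, Section~\ref{s:even} treats even degrees and Section~\ref{s:all} arbitrary degrees. Section~\ref{s:examples} gives two examples.

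\section{Kummer images of quadratic twists}\label{s:local}

Let $K$ be a field of characteristic $0$, let $F\in K[x]$ be a monic separable cubic, and let $\theta$ be the class of $x$ in $A_K$. The twists $E_\beta:\beta y^2=F(x)$ have the same $2$-torsion, and $H(K)=H^1(G_K,E[2])$ is the kernel of the norm on $A_K^\times/A_K^{\times2}$. Since $A_K$ has odd degree,
\begin{equation}\label{eq:split}
 A_K^\times/A_K^{\times2}=K^\times/K^{\times2}\times H(K).
\end{equation}
We identify $H(K)$ with $A_K^\times/K^\times A_K^{\times2}$, write it additively, and denote the class of $\alpha$ by $[\alpha]$. The Kummer map sends a point $(b,y)\in E_\beta(K)$ with $y\ne0$ to $[b-\theta]$. Its image is denoted by $\delta_K(E_\beta)$.

If $K$ is local, $\delta_K(E)$ is \emph{Lagrangian}, that is, equal to its own annihilator for the Tate pairing. If $K$ is $p$-adic with ring of integers $\cO$, its order is $[\cO:2\cO]\,|E(K)[2]|$. For a non-square $\beta$ one has
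\begin{equation}\label{eq:norm}
 \delta_K(E)\cap\delta_K(E_\beta)=\cores\bigl(\delta_{K(\sqrt\beta)}(E)\bigr)
\end{equation}
by \cite[Proposition 7]{Kr} or \cite[Lemma 2.9]{MR}. Corestriction is induced by the norm.

\subsection{The case of an unramified extension of \texorpdfstring{$\QQ_2$}{Q2}}
In the rest of this section $K/\QQ_2$ is unramified, with residue field $\FF_q$.

\begin{defi}
The curve $E/K$ is \emph{Eisenstein} if it has a model
\[
 y^2=F(x)=x^3+2a_2x^2+2a_4x+2a_6,\qquad a_2,a_4\in\cO,\quad a_6\in\cO^\times.
\]
It is \emph{generic Eisenstein} if it has such a model with $a_4\in\cO^\times$.
\end{defi}

Fix such a model. Then $\theta$ is a uniformizer of the totally ramified field $A_K$, whose higher unit groups we denote by $U_i$. If $\epsilon,\eta\in\FF_q$ are the residues of $1/a_6$ and $a_4/a_6$, then
\begin{equation}\label{eq:two}
 2\equiv\epsilon\theta^3(1+\eta\theta)\pmod{\theta^5}.
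\end{equation}
Each group $L_\beta=\delta_K(E_\beta)$ has order $q$, and $H=H(K)$ has order $q^2$.

\begin{lemma}\label{lem:coord}
There is a surjective homomorphism $\lambda:H\to\FF_q$ sending the class of any $\alpha\equiv1+z\theta\pmod{\theta^2}$, $z\in\cO$, to the residue of $z$. It satisfies $\lambda([\theta])=\eta$. Its kernel $N_0$ admits an isomorphism $\mu:N_0\to\FF_q$ such that, for $z,w\in\cO$,
\begin{equation}\label{eq:mu}
 \mu\bigl([1-(z+2w)\theta]-[1-z\theta]\bigr)=(z+\eta)^2w^2+\epsilon w .
\end{equation}
\end{lemma}

\begin{proof}
Since $[\theta]=[\theta^3/2]$, every class has a representative in $U_1$. An element of $U_1$ with trivial class can be written $c\gamma^2$ with $c\in1+2\cO$ and $\gamma\in U_1$, so it lies in $U_2$. Hence $\lambda$ is well defined, and \eqref{eq:two} gives $\lambda([\theta])=\eta$.

Let $\alpha\equiv1+x\theta^4+y\theta^5\pmod{\theta^6}$ with $x,y\in\cO$. We claim that $[\alpha]=0$ if and only if $x=(y/\epsilon)^2$ in $\FF_q$. Suppose $\alpha=c\gamma^2$ as above. Reducing modulo $\theta^3$ gives $\gamma\in U_2$, and then reducing modulo $\theta^4$ gives $c\in1+4\cO$. If $\gamma\equiv1+r\theta^2\pmod{\theta^3}$, then
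\[
 \gamma^2\equiv1+r^2\theta^4+\epsilon r\theta^5\pmod{\theta^6},
\]
which proves one implication. The other follows from the same congruence, because $U_6=(1+4\cO)U_7$ and $U_7$ consists of squares.

Thus $\mu([\alpha])=(y/\epsilon)^2+x$ identifies the image of $U_4$ with $\FF_q$. This image lies in $N_0$, and equals it by counting. Finally, \eqref{eq:mu} follows from
\[
 \frac{1-(z+2w)\theta}{1-z\theta}\equiv1+\epsilon w\theta^4+\epsilon w(z+\eta)\theta^5\pmod{\theta^6}.\qedhere
\]
\end{proof}

Fix a non-square $u_0\in1+4\cO$, so that $K(\sqrt{u_0})/K$ is unramified. Let $X_0$ be a set of representatives for the $q$ classes of $\cO^\times/(1+4\cO)\cO^{\times2}$, and put
\[
 X=X_0\cup\{2,2u_0\}.
\]

\begin{prop}\label{prop:local}\leavevmode
\begin{enumerate}
\item A non-zero element of $\bigcup_{\beta\in K^\times}L_\beta$ belongs to $L_\beta$ for exactly two $\beta\in X$.
\item Suppose $\eta=0$. Then $L_\beta=N_0$ if $v(\beta)$ is odd, and $L_\beta\cap N_0=0$ if $v(\beta)$ is even.
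\item Suppose $\eta\ne0$. Then $\dim(L_2\cap L_\beta)$ is odd for exactly half of the $\beta\in X$. If $v(D)$ is odd, then $L_\beta\cap L_{\beta D}=0$ for $\beta=1$ or $\beta=u_0$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $b\in K$ is the abscissa of a point of $E_\beta$ precisely when $\beta\equiv F(b)$ modulo squares. If $v(b)\ge1$, then $v(F(b))=1$ and $\lambda([b-\theta])=\lambda([\theta])=\eta$. If $b=1/z$ with $z\in\cO$, the class is $[1-z\theta]$ and the twisting parameter is
\[
 \beta(z)=z(1+2a_2z+2a_4z^2+2a_6z^3).
\]
By \eqref{eq:mu} the class depends only on $z$ modulo $4$. In particular it vanishes if $v(z)\ge2$.

\emph{Twists by units.} Here the non-zero classes come from units $z$, so $\lambda:L_\beta\to\FF_q$ is injective, hence bijective. Multiplying $z$ by $1+4t$ preserves the class and multiplies $\beta(z)$ by $1+4t$ up to squares. So $L_\beta$ depends only on the representative of $\beta$ in $X_0$. The map $z\mapsto(\beta(z),[1-z\theta])$ from $(\cO/4)^\times$ onto the set of pairs $(\beta,x)$ with $\beta\in X_0$ and $0\ne x\in L_\beta$ is a bijection, since both sets have $q(q-1)$ elements.

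By \eqref{eq:mu}, $z$ and $z+2w$ give the same class exactly when $w=0$ or $(z+\eta)^2w=\epsilon$ in $\FF_q$. Therefore a class with $\lambda\notin\{0,\eta\}$ lies in none or two of the $L_\beta$ with $\beta\in X_0$. If $\eta\neq0$, each of the $q$ classes with $\lambda=\eta$ lies in exactly one.

\emph{Twists of odd valuation.} Here $L_\beta\subset\lambda^{-1}\{0,\eta\}$. If $\eta=0$ this forces $L_\beta=N_0$, which proves (2), and also (1) in this case.

Let $\eta\ne0$. Then $L_\beta\cap N_0$ is contained in $N_1=\{[1-2w\theta]:w\in\cO\}$, which by \eqref{eq:mu} is a subgroup of index $2$ in $N_0$. Since $|L_\beta|=q$, the group $L_\beta$ is the union of $N_1$ and one of the two cosets of $N_1$ in $\lambda^{-1}(\eta)$. The twists by $\beta$ and $\beta u_0$ give different cosets. Indeed, over $K(\sqrt{u_0})$ the Kummer image of $E_\beta$ still has $\lambda\in\{0,\eta\}$, and corestriction acts on $\lambda$ as the trace from $\FF_{q^2}$ to $\FF_q$, which kills $\eta$. So $L_\beta\cap L_{\beta u_0}\subset N_0$ by \eqref{eq:norm}. This proves (1).

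The groups $L_2\cap L_2$ and $L_2\cap L_{2u_0}$ have orders $q$ and $q/2$. For $\beta\in X_0$, the group $L_2\cap L_\beta$ has order $2$ if the unique class of $L_\beta$ with $\lambda=\eta$ lies in $L_2$, which happens $q/2$ times, and is zero otherwise. This proves the first part of (3). For the second, the unique class of $L_1=L_{u_0}$ with $\lambda=\eta$ lies in only one of $L_D$ and $L_{Du_0}$.
\end{proof}

For twists of curves with good supersingular reduction, part (2) recovers a norm index computation of Kramer \cite{Kr}.

\section{Selmer groups and class groups}\label{s:global}

Now let $K$ be a number field of degree $d$. Write $A_v$, $H_v$, $\delta_v$ for the objects attached to $K_v$, and $H_S=\bigoplus_{v\in S}H_v$.

\begin{defi}\label{def:adm}
The curve $E/K$ is \emph{admissible} if at each finite place $v$ either
\begin{itemize}
\item[(a)] $A_v$ is a field, or
\item[(b)] $v$ is odd and $E$ has a model $y^2=F_v(x)$, with $F_v\in\cO_v[x]$ monic, whose discriminant has valuation $0$ or $1$,
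\end{itemize}
and valuation $1$ occurs in (b) at least once. We call such places \emph{nodal}. An \emph{inert twist} of $E$ is a twist $E_\beta$ with $\beta$ totally positive and $v(\beta)$ even at every finite place where $A_v$ is not a field.
\end{defi}

Conditions (a) and (b) imply $(\dagger.\mathrm i)$ and $(\dagger.\mathrm{ii})$ of \cite[Definition 1.6]{BPT}, respectively. Condition (a) holds above $2$, so $E(K)[2]=0$. The field $K(\sqrt{\operatorname{disc}F})$ ramifies at the nodal places, so $\Gal(K(E[2])/K)\simeq S_3$.

From now on $E$ is admissible. At an odd place, $\delta_v(E)$ is the group of unramified classes \cite[Corollary 1.9]{BPT}, and $H_v=0$ if $A_v$ is a field. At an archimedean place $H_v=0$, unless $v$ is real and $F$ has three real roots $\theta_1<\theta_2<\theta_3$. In that case $\delta_v(E)$ is generated by the sign vector $(1,-1,-1)$ \cite[Lemma 1.1]{BPT}. The group $\Cl_*(A_K,E)$ is the quotient of the group of fractional ideals of $A_K$ by the ideals having a generator with equal signs at $\theta_2$ and $\theta_3$ for all such $v$.

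An inert twist is therefore admissible. It has the same nodal places, the same group $\Cl_*$, and the same $\delta_v$ for all $v\nmid2$.

For a finite set of places $S$, let $\Sel^S(E)$ be the group of classes in $H(K)$ which lie in $\delta_v(E)$ for all $v\notin S$. Poitou--Tate duality \cite[Theorem 2.3.4]{MRK} gives:
\begin{equation}\label{eq:PT}
 \text{the image of $\Sel^S(E)$ in $H_S$ is Lagrangian.}
\end{equation}
Take for $S$ the places above $2$, and put $W=H_S$, a space of dimension $2d$. Let $M_2=\Sel^S(E)$, and let $M_1$ and $\Lambda$ be the kernel and the image of $M_2\to W$. These groups are unchanged by inert twists, and $\dim\Lambda=d$. The next statement is a reformulation, for admissible curves, of results of \cite{BPT,YY}.

\begin{prop}\label{prop:defect}
We have $\dim M_1=n(E)$ and
\[
 s(E)=n(E)+\dim\Bigl(\Lambda\cap\bigoplus_{v\mid2}\delta_v(E)\Bigr).
\]
\end{prop}

\begin{proof}
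By class field theory, the dual of $\Cl_*(A_K,E)/2$ is the group $C$ of square classes $\alpha$ such that $A_K(\sqrt\alpha)/A_K$ is unramified at the finite places and the sign vector of $\alpha$ lies in $\delta_v(E)$ at each real $v$. The norm of such a class is an everywhere unramified class of $K$, and every such class of $K$ lies in $C$. Hence $C$ decomposes along \eqref{eq:split}, with first factor dual to $\Cl(K)/2$. For $v\mid2$ the non-trivial unramified class of the cubic field $A_v$ comes from $K_v$, so the second factor is $M_1$. The formula for $s(E)$ now follows from the definitions.
\end{proof}

We need two tools for choosing primes. The first is a variant of \cite[Lemma 3.5]{MR}.

\begin{lemma}\label{lem:primes}
Let $K'/K$ be a finite abelian extension unramified at the odd primes. Let $e\in\{0,1,2\}$ and let $\phi:M_2\to\FF_2^e$ be linear. There are infinitely many primes $\fp$, with prescribed Frobenius in $K'$, for which the localization $M_2\to\delta_\fp(E)$ is $\phi$ followed by an isomorphism $\FF_2^e\simeq\delta_\fp(E)$. If $e=0$ they are inert in $A_K$.
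\end{lemma}

\begin{proof}
Put $V=E[2]$ and $N=K(V)$. Since $H^1(S_3,V)=0$, restriction embeds $M_2$ in $\Hom(G_N,V)$. The resulting equivariant map $G_N\to\Hom(M_2,V)$ is onto. Indeed, $V$ is absolutely simple, so a proper submodule of $\Hom(M_2,V)$ is killed by evaluation at some non-zero element of $M_2$.

Let $N'$ be the fixed field of the kernel. As $V$ has no non-zero coinvariants, the largest abelian subextension of $N'/K$ is $K(\sqrt{\operatorname{disc}F})$. This ramifies at a nodal place, so $N'\cap K'=K$.

At a large prime with Frobenius $\sigma$ we have $\delta_\fp(E)=V/(\sigma-1)V$, and localization is evaluation of cocycles at $\sigma$. Choose $\sigma$ of order $3$, $2$ or $1$ on $V$ according as $e$ is $0$, $1$ or $2$. For $\tau\in G_N$ we have $x(\tau\sigma)=x(\tau)+x(\sigma)$, so varying $\tau$ produces every linear map $M_2\to V/(\sigma-1)V$. Now apply Chebotarev's theorem to $N'K'$.
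\end{proof}

\begin{lemma}\label{lem:beta}
Let $T$ be a finite set of odd primes. For infinitely many primes $\fq$ inert in $A_K$ there is a $\beta\in K^\times$, with prescribed square classes at the places dividing $2\infty$, such that the odd part of $(\beta)$ is $\fq\prod_{\fp\in T}\fp$. In particular, inert twists realize all square classes above $2$.
\end{lemma}

\begin{proof}
Choose $\beta_0$ with the prescribed local classes, and let $\mathfrak a$ be the odd part of $(\beta_0)$. Lemma~\ref{lem:primes} gives inert primes $\fq$ with $\fq\prod_{\fp\in T}\fp=\gamma\mathfrak a$ for some totally positive $\gamma\equiv1\pmod 8$. Take $\beta=\beta_0\gamma$.
\end{proof}

\section{An identity for quadratic twists}\label{s:twists}

If $v\mid2$ is unramified and $E/K_v$ is Eisenstein, write $q_v$ and $X_v$ for the objects $q$ and $X$ of Section~\ref{s:local}.

\begin{prop}\label{prop:mass}
Let $v$ be such a place, and let $Z$ be the kernel of $\Sel_2(E)\to H_v$. For $\beta\in X_v$ let $E^\beta$ be an inert twist whose parameter has class $\beta$ at $v$ and is a square at the other places above $2$. Then
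\[
 \sum_{\beta\in X_v}|\Sel_2(E^\beta)|=3q_v|Z|.
\]
If $E/K_v$ is generic Eisenstein, then $\Sel_2(E^\beta)=Z$ for some $\beta\in X_v$.
\end{prop}

\begin{proof}
Let $\Lambda_v$ be the image of $\Sel^{\{v\}}(E)$ in $H_v$. It has order $q_v$ by \eqref{eq:PT}, and $\Sel_2(E^\beta)/Z\simeq\Lambda_v\cap L_\beta$.

We claim that $\Lambda_v\subset\bigcup_\beta L_\beta$. For $[\alpha]\in\Sel^{\{v\}}(E)$, let $Q(\xi)$ be the coefficient of $\theta^2$ in $\alpha\xi^2$. This is a non-degenerate ternary quadratic form on the $K$-vector space $A_K$. At each place $w\ne v$ we have $[\alpha]=[b-\theta]$ for some $b\in K_w$ with $F(b)\ne0$, so $Q$ is isotropic over $K_w$. By Hilbert reciprocity it is isotropic over $K_v$. As $A_v$ is a field, $[\alpha]$ is then represented at $v$ by a non-zero element $c_0+c_1\theta$. It is therefore zero or of the form $[b-\theta]$, which proves the claim.

Proposition~\ref{prop:local}(1) now gives
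\[
 \sum_{\beta\in X_v}|\Lambda_v\cap L_\beta|=(q_v+2)+2(q_v-1)=3q_v.
\]

Kramer's congruence \cite[Theorem 2.8 and Lemma 2.9]{MR} states that two quadratic twists $E'$, $E''$ of a curve satisfy
\[
 s(E')-s(E'')\equiv\sum_w\dim\frac{\delta_w(E')}{\delta_w(E')\cap\delta_w(E'')}\pmod2.
\]
For our twists only $w=v$ contributes. In the generic case, Proposition~\ref{prop:local}(3) shows that half of the dimensions of the spaces $\Lambda_v\cap L_\beta$ are even and half are odd. If none were zero, the sum of their orders would be at least $3(q_v+2)$.
\end{proof}

\begin{thm}\label{thm:mass}
Suppose that $2$ is unramified in $K$, with $g$ places above it, and that $E$ is admissible and Eisenstein at each of them. Let $\cT$ consist of one inert twist for each element of $\prod_{v\mid2}X_v$.
\begin{enumerate}
\item The mean of $|\Sel_2(E')|$ over $E'\in\cT$ is less than $3^g\,2^{n(E)}$.
\item If $g=1$, then $\sum_{E'\in\cT}|\Sel_2(E')|=3\cdot2^d\cdot2^{n(E)}$.
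\item If $E$ is generic Eisenstein at all $v\mid2$, then $n(E)=\min_{E'\in\cT}s(E')$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be a set of places above $2$. Since $\Lambda\cap H_S$ is isotropic, at most $\prod_{v\in S}q_v$ elements of $\Lambda$ have support $S$. By Proposition~\ref{prop:local}(1), each of them lies in $\bigoplus_{v\mid 2}\delta_v(E')$ for a proportion at most $\prod_{v\in S}2/(q_v+2)$ of the curves $E'\in\cT$. By Proposition~\ref{prop:defect}, the mean of $2^{s(E')-n(E)}$ is less than $\sum_S2^{|S|}=3^g$.

Part (2) is Proposition~\ref{prop:mass}, since here $Z=M_1$. For (3), apply the last assertion of that proposition at each place above $2$ in turn. Each step replaces the Selmer group by its subgroup of classes vanishing at that place, so we end with $M_1$.
\end{proof}

\begin{coro}\label{coro:lower}
Over every number field of odd discriminant there are admissible curves with $s(E)=n(E)$, with infinitely many $j$-invariants.
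\end{coro}

\begin{proof}
The cubic $x^3+2x+2b$ has discriminant $-4(27b^2+8)$. By the classical square-free sieve for quadratic polynomials, $27b^2+8$ is square-free for infinitely many odd multiples $b$ of the discriminant of $K$. For these $b$ its prime factors are unramified in $K$. So $y^2=x^3+2x+2b$ is admissible over $K$, and Theorem~\ref{thm:mass}(3) applies.
\end{proof}

We next use the identity to find curves with $n(E)=0$. Order the curves $y^2=x^3+Ax+B$ over $K$ by the height
\[
 N(I)\prod_{v\mid\infty}\max\bigl(|A|_v^{1/4},|B|_v^{1/6}\bigr),\qquad I=\{a\in K:a^4A,\ a^6B\in\cO_K\}.
\]
A family defined by congruence conditions is \emph{large} if, at almost all primes, the condition admits every curve with discriminant of valuation at most $1$. Bhargava, Shankar and Wang \cite[\S5]{BSW} prove that the average of $|\Sel_2|$ over any large family is $3$.

\begin{coro}\label{coro:zero}
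If $2$ is inert in $K$, there is an admissible curve over $K$, generic Eisenstein at $2$, with $n(E)=0$.
\end{coro}

\begin{proof}
For $K=\QQ$ take $F=x^3+2x+2$, of discriminant $-140$. The Minkowski bound of $A_\QQ$ is less than $4$, the prime above $2$ is $(\theta)$, and $3$ is inert. So $\Cl_*(A_\QQ,E)=\Cl(A_\QQ)$ is trivial.

Let $d\ge2$ and $q=2^d$. Represent the elements of $X$ by totally positive integers $\beta$ of $K$. Let $\mathcal F$ be the family of curves which have local integral models $y^2=x^3+Ax+B$ as follows.
\begin{itemize}
\item At $2$, we have $A\equiv B\equiv2\pmod4$.
\item At each odd prime dividing some $\beta$, the cubic is irreducible over the residue field.
\item At every other odd prime the discriminant has valuation at most $1$, with equality at one fixed prime not dividing $3$.
\end{itemize}
This is a large family of admissible curves, and each $\beta$ defines an inert twist of each member.

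Twisting by $\beta$ sends $(A,B)$ to $(\beta^2A,\beta^3B)$, and maps $\mathcal F$ bijectively onto a large family. It multiplies all heights by the same constant. This is clear at infinity. At the primes dividing $\beta$ it holds because the models above have $v(A)=v(B)=1$ or $v(B)=0$.

We may therefore average the identity of Theorem~\ref{thm:mass}(2) over $\mathcal F$. Each of the $q+2$ terms on the left has average $3$, so $2^{n(E)}$ has average $1+2/q<2$.
\end{proof}

\section{Fields of even degree}\label{s:even}

In this section $K_0$ is a field of degree $m$ in which $2$ is inert, and $E/K_0$ is admissible. The symbols $M_1$, $M_2$, $W$, $\Lambda$, $n(E)$ and $s(E)$ refer to $K_0$.

Let $K=K_0(\sqrt D)$ be a quadratic extension unramified at the nodal places. Then $E_K$ is admissible, since a cubic field remains a field after a quadratic base change. Let $T$ be the set of odd or real places of $K_0$ which ramify in $K$, and put
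\[
 \tau=\sum_{v\in T}\dim\delta_v(E),\qquad \rho=\operatorname{rank}(M_2\to H_T).
\]
We call $E$ \emph{transverse to $D$} if $\delta_2(E)\cap\delta_2(E_D)=0$.

\begin{prop}\label{prop:base}\leavevmode
\begin{enumerate}
\item If $s(E)=0$ and $2$ splits in $K/K_0$, then $n(E_K)=\tau-\rho$ and $s(E_K)=\tau$.
\item If $n(E)=0$ and $E$ is transverse to $D$, then $n(E_K)=\tau-\rho$ and $s(E_K)=\tau+m$.
\item If $E$ is transverse to $D$ and $\ker(M_2\to H_T)\subset M_1$, then $s(E_K)=n(E_K)+2m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ generate $\Gal(K/K_0)$. There is no $2$-torsion over $K$ or over its completions above $2$. By inflation-restriction, $\res:H(K_0)\to H(K)^\sigma$ is an isomorphism and restriction is injective on $W$.

If $v\in T$ and $w\mid v$, all of $H_v$ restricts into $\delta_w(E)$. For real $v$ this is clear, and for odd $v$ either $H_v=0$ or $A_v/K_{0,v}$ is unramified and all valuations become even. If $v\notin T\cup\{2\}$, a class lies in $\delta_v(E)$ exactly when its restriction lies in $\delta_w(E)$. So, with $R=\Sel^{T\cup\{2\}}(E)$,
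\begin{equation}\label{eq:inv}
 M_2(E_K)^\sigma=\res R,\qquad M_1(E_K)^\sigma=\res\ker(R\to W).
\end{equation}

By \eqref{eq:PT} the image $\bar R$ of $R$ in $W\oplus H_T$ is Lagrangian, of dimension $m+\tau$. Its projection to $W$ is therefore the annihilator of $\bar R\cap W$. The latter space is the image in $W$ of $\ker(M_2\to H_T)$.

If $E$ is transverse to $D$, then $W=\delta_2(E)\oplus\delta_2(E_D)$. Both summands restrict into the local Kummer image of $E_K$, because $E$ and $E_D$ become isomorphic over $K$. Hence $\Sel_2(E_K)^\sigma=\res R$. In case (3) we have $\bar R\cap W=0$, so $R\to W$ is onto. The image of $\Sel_2(E_K)$ above $2$ then has dimension $2m$, and (3) follows from Proposition~\ref{prop:defect}.

In cases (1) and (2) we have $M_1=0$, so $R\simeq\bar R$ and $\dim(\bar R\cap W)=m-\rho$. Thus $R\to W$ has rank $m+\rho$ and kernel of dimension $\tau-\rho$.

Corestriction preserves local Kummer images. It maps $\Sel_2(E_K)$ into $\Sel_2(E)$, and at $2$ also into $\delta_2(E_D)$. In both cases it is therefore zero on $\Sel_2(E_K)$. As $\res\circ\cores=1+\sigma$, the group $\Sel_2(E_K)$ and its subgroup $M_1(E_K)$ are fixed by $\sigma$. Now \eqref{eq:inv} gives $n(E_K)=\tau-\rho$, and in case (2) we get $s(E_K)=\dim R=\tau+m$.

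In case (1), $\Sel_2(E_K)$ is isomorphic to the kernel of $R\to W/\delta_2(E)$. This map is onto, because $s(E)=0$ implies $W=\Lambda\oplus\delta_2(E)$. So $s(E_K)=\tau$.
\end{proof}

Let $E$ be a curve given by Corollary~\ref{coro:zero}. By Theorem~\ref{thm:mass}(3) it has an inert twist with $s=0$. By Proposition~\ref{prop:local}(3) and Lemma~\ref{lem:beta}, it has an inert twist transverse to any given $D$ of odd valuation at $2$. Inert twists change neither $\tau$ nor $\rho$. So for a suitable inert twist $E'$ we have
\begin{equation}\label{eq:values}
 n(E'_K)=\tau-\rho,\qquad
 s(E'_K)-n(E'_K)=\begin{cases}\rho&\text{if $D$ is a square at $2$},\\ m+\rho&\text{if $v_2(D)$ is odd}.\end{cases}
\end{equation}

\begin{thm}\label{thm:pairs}
Let $d$ be even and let $n,s\ge0$ be integers. There is a number field $K$ of degree $d$ and an elliptic curve $E/K$ with $E(K)[2]=0$, satisfying $(\dagger)$ at all finite places, such that $n(E)=n$ and $s(E)=s$, if and only if $n\le s\le n+d$.

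In that case one may take for $K$ infinitely many quadratic extensions of any given field $K_0$ of degree $d/2$ in which $2$ is inert.
\end{thm}

\begin{proof}
Necessity is \eqref{eq:bound}. Conversely, put $m=d/2$ and write $s-n$ as $\rho$ or $m+\rho$, with $0\le\rho\le m$. Take $E/K_0$ from Corollary~\ref{coro:zero}, so that $\dim M_2=m$.

By Lemma~\ref{lem:primes} with $e=1$, choose $n+\rho$ odd non-nodal primes whose localization maps span a space of linear forms on $M_2$ of dimension $\rho$. By Lemma~\ref{lem:beta}, choose a totally positive $D$ whose odd part is the product of these primes and a large inert prime $\fq$. Take its class at $2$ to be $1$ if $s-n=\rho$, and $2$ if $s-n=m+\rho$. Then $\tau=n+\rho$, and \eqref{eq:values} gives the required pair. Varying $\fq$ gives infinitely many fields.
\end{proof}

\subsection{Odd narrow class number}
We use Chevalley's formula in the narrow sense \cite[\S II.6.2]{Gr}. If $t$ finite primes ramify in the quadratic extension $K/K_0$ and $U^+$ is the group of totally positive units of $K_0$, then
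\begin{equation}\label{eq:chev}
 |\Cl_+(K)^\sigma|=\frac{2^{t-1}\,|\Cl_+(K_0)|}{[U^+:U^+\cap N_{K/K_0}K^\times]}.
\end{equation}
If this number is odd, so is $|\Cl_+(K)|$, because an involution of a non-trivial $2$-group has a non-trivial fixed point.

\begin{lemma}\label{lem:field}
For every $m\ge1$ there is a field $K_0$ of degree $m$, with odd narrow class number and at most one real place, in which $2$ is inert. For odd $m$ we may also require $37$ to be unramified.
\end{lemma}

\begin{proof}
For $m=1$ take $\QQ$. For odd $m\ge3$ use \cite[Theorem 4(b)]{HSV}. It provides fields of odd narrow class number of any signature with a complex place, and with prescribed completions at finitely many primes.

To pass from $m$ to $2m$, choose a totally negative generator $\pi$ of an odd prime ideal of $K_0$ which has the square class $u_0$ at $2$. This is possible because every ray class modulo $8\infty$ contains a prime. Then $K_0(\sqrt\pi)$ is totally complex, $2$ is inert in it, and \eqref{eq:chev} applies with $t=1$.
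\end{proof}

\begin{thm}\label{thm:oddclass}
Let $d$ be even and $0\le j\le d$. There is a field $K$ of degree $d$ with odd narrow class number, and a curve $E/K$ satisfying \cite[Hypotheses 2.1]{BPT}, such that $\dim\Sel_2(E)=\dim\Cl_*(A_K,E)[2]+j$.
\end{thm}

\begin{proof}
Take $K_0$ of degree $m=d/2$ from Lemma~\ref{lem:field}. It has $r=\lfloor m/2\rfloor$ complex places and units of all signatures. So $U^+$ modulo squares of units has a basis $\varepsilon_1,\dots,\varepsilon_r$. Let $K'$ be obtained by adjoining all $\sqrt{\varepsilon_i}$ to the narrow Hilbert class field, which has odd degree over $K_0$.

Given an admissible $E/K_0$, Lemma~\ref{lem:primes} with $e=2$ yields odd non-nodal primes $\fp_i=(\pi_i)$, for $1\le i\le r$, such that:
\begin{itemize}
\item $\pi_i$ is totally positive;
\item $\varepsilon_l$ is a non-square modulo $\fp_i$ exactly when $l=i$;
\item the map $M_2\to\bigoplus_i\delta_{\fp_i}(E)\simeq\FF_2^{2r}$ is any linear map we wish.
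\end{itemize}
Suppose that the finite primes ramified in $K/K_0$ are the $\fp_i$ and one more. An element of $U^+$ which is a norm from $K$ is a square modulo each $\fp_i$, hence a square. So the index in \eqref{eq:chev} is $2^r=2^{t-1}$, and $K$ has odd narrow class number. In each of the following cases $K=K_0(\sqrt D)$ is of this kind.

\emph{Case $j<m$.} Take $E$ from Corollary~\ref{coro:zero}, and choose the linear map of rank $j\le2r$. By Lemma~\ref{lem:beta}, choose a totally positive $D$ which is a square at $2$ and has odd part $\fq\prod\fp_i$, with $\fq$ a large inert prime. Then apply \eqref{eq:values}.

\emph{Case $m\le j\le m+2r$.} Take the same $E$, choose the linear map of rank $j-m$, and apply \eqref{eq:values} with $D=2\pi_1\cdots\pi_r$.

\emph{Case $j=2m$ with $m$ odd.} Take $F=x^3-4x+2$, of discriminant $4\cdot37$. The curve $E/K_0$ is admissible and Eisenstein at $2$ with $\eta=0$. The elements $-\theta$ and $1-\theta$ are units away from $2$. Above the unique real place $\infty$ of $K_0$ their signs are $(+,-,-)$ and $(+,+,-)$.

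Thus $[\theta]$ lies in $M_2$ and generates $\delta_\infty(E)$, so $M_2^+=\ker(M_2\to H_\infty)$ has index $2$ in $M_2$. If $x\in M_1$, its pairing with $[1-\theta]$ vanishes at all places other than $\infty$, hence also at $\infty$ by reciprocity. As $[1-\theta]$ is not in the Lagrangian line $\delta_\infty(E)$, this forces $x_\infty=0$. So $M_1\subset M_2^+$, and the quotient has dimension $m-1=2r$.

Choose the linear map so that its kernel meets $M_2^+$ in $M_1$, and put $D=-2\pi_1\cdots\pi_r$. Then $T=\{\infty,\fp_1,\dots,\fp_r\}$, and $E$ is transverse to $D$ by Proposition~\ref{prop:local}(2). Proposition~\ref{prop:base}(3) completes the proof.
\end{proof}

\section{Fields of arbitrary degree}\label{s:all}

Without a subfield of index $2$, we construct the field together with $d$ explicit Selmer classes.

\begin{thm}\label{thm:alldegrees}
For every $d\ge2$ and every signature $(r_1,r_2)$ of degree $d$ there are infinitely many fields $K$ of that signature, in which $2$ splits completely, carrying an admissible curve $E$ such that every inert twist satisfies
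\[
 s(E_\beta)=n(E)+\#\{v\mid2:\ v(\beta)\text{ is even}\}.
\]
In particular, the inert twists have all the Selmer ranks $n(E),\dots,n(E)+d$.
\end{thm}

\begin{proof}
We shall choose a monic $f\in\QQ[Z]$ of degree $d$, put $K=\QQ(t)$ with $f(-t)=0$, and take
\[
 E:y^2=F(x)=x^3+x^2+t,\qquad \operatorname{disc}F=-t(4+27t).
\]
For $1\le i\le d$ put
\[
 b_i=4^{-2i-1},\qquad a_i=b_i^3+b_i^2,\qquad t_i=4^{-6i-1},\qquad \xi_i=[b_i-\theta].
\]
Note that $F(b_i)=a_i+t$, and that $N_{K/\QQ}(a+t)=f(a)$ for $a\in\QQ$. Fix a finite set of primes $S_0\supset\{2,3\}$ outside which all $a_i$, all $a_i-4/27$ and all $a_i-a_l$ with $i\ne l$ are units.

\smallskip\emph{Step 1: the places in $S_0\cup\{\infty\}$.}
Put $f_2=\prod_l(Z+t_l)$, and $f_p=Z^d+p^{-2}$ for odd $p\in S_0$. Let $f_\infty$ be a monic separable real polynomial of degree $d$ with $r_1$ real roots, all negative.

Each $f_p(a_i)$ is a non-zero square in $\QQ_p$. This is clear for $p\ne2$. For $p=2$, each factor $a_i+t_l$ is a power of $4$ times an integer congruent to $1$ modulo $16$.

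Suppose that $f$ is sufficiently close to $f_p$ for all $p\in S_0\cup\{\infty\}$. The binomial $f_3$ is irreducible over $\QQ_3$ by Capelli's criterion, so $f$ is irreducible. The field $K$ has the required signature. At its real places $t>0$, so $\operatorname{disc}F<0$ and $H_v=0$. At a place $v$ over an odd $p\in S_0$, with ramification index $e\le d$, we have $v(t)=-2e/d\in\{-1,-2\}$. The Newton polygon of $F$ then shows that $A_v$ is a field.

The prime $2$ splits into places $v_1,\dots,v_d$, with $t$ close to $t_l$ at $v_l$. There $\varpi=2\cdot16^l\theta$ is a root of
\[
 G(x)=x^3+2\cdot16^lx^2+8\cdot4^{6l}t,
\]
which is Eisenstein with $\eta=0$, and $E$ is the twist by $2$ of $y^2=G(x)$. Every $F(b_i)$ is a square at $v_l$, so $\xi_i$ lies in the line $\delta_{v_l}(E)$. Moreover $\xi_i=[1-2\cdot16^{i-l}\varpi]$ at $v_l$. By \eqref{eq:mu} this class is zero for $i>l$ and non-zero for $i=l$. Hence
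\begin{equation}\label{eq:basis}
 \text{the images of $\xi_1,\dots,\xi_d$ in $W$ are a basis of }\bigoplus_{v\mid2}\delta_v(E).
\end{equation}

\smallskip\emph{Step 2: the choice of $f$.}
By weak approximation choose $c_i\in\QQ^\times$ with $c_i^2$ very close to $f_p(a_i)$ for all $p\in S_0\cup\{\infty\}$. Let $P=\prod(Z-a_i)$, and let $Q$ be the polynomial of degree less than $d$ with $Q(a_i)=c_i^2$. Then $P+Q$ is close to every $f_p$.

After a small perturbation of the $c_i$, we may assume that $Q(0)$, $Q(4/27)$ and the coefficient of $Z^{d-1}$ in $Q$ are non-zero. Choose a finite set of primes $S_1$, disjoint from $S_0$, such that these three numbers and all $c_i$ are units outside $S=S_0\cup S_1$. Then $Q$ is integral outside $S$. We take
\[
 f=P+(u/w)^2Q,
\]
where $u,w$ are coprime integers in $[Y,(1+\kappa)Y]$, with $\kappa>0$ small and $Y$ large, subject to the following conditions.
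\begin{itemize}
\item $u\equiv w\equiv1$ modulo a fixed high power of each $p\in S_0$.
\item $u\equiv0$ and $w\equiv1$ modulo a fixed high power of each $p\in S_1$.
\item For $p\notin S$, none of $w$, $w^2f(0)$ and $w^2f(4/27)$ is divisible by $p^2$.
\end{itemize}

Such pairs exist by an elementary sieve. For $a\in\{0,4/27\}$ we have $w^2f(a)=P(a)w^2+Q(a)u^2$, with coefficients which are units outside $S$. At $p\notin S$, coprimality and the last condition exclude a proportion $O(p^{-2})$ of the pairs modulo $p^2$, and they do not exclude $(u,w)=(0,1)$. So the product of the local densities is positive.

Only primes $p\ll Y$ can exclude a pair in the box. There are $O(Y^2/p^2)$ pairs with $p\mid\gcd(u,w)$ or $p^2\mid w$. The other excluded coprime pairs lie in at most four lattices of index $p^2$, each containing $O(Y^2/p^2+1)$ coprime pairs of the box. The primes $p>B$ thus exclude $O(Y^2/B+Y)$ pairs. Taking $B$ large shows that $\gg Y^2$ pairs remain. For all of them Step 1 applies to $f$.

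\smallskip\emph{Step 3: the primes $p\notin S_0$.}
Suppose first that $p\mid u$, which includes $p\in S_1$. Then $f\equiv P\pmod p$, so $p$ splits completely, and for each $l$ there is one place $v\mid p$ with $t\equiv-a_l$. There $\operatorname{disc}F$ is a unit, and so is $F(b_i)$ for $i\ne l$. Also $v(F(b_l))=v_p(f(a_l))$ is even, because $f(a_l)=(c_lu/w)^2$. So each $b_i$ is the abscissa of a point on an unramified twist of $E/K_v$. That twist has good reduction, so $\xi_i$ is unramified at $v$.

Suppose next that $p\nmid uw$. Then $t$ is integral above $p$ and each $f(a_i)$ is a unit, so each $b_i-\theta$ is a unit. By the sieve condition, $t$ and $4+27t$ have valuation at most $1$ at each $v\mid p$. They cannot both be non-units, so $v(\operatorname{disc}F)\le1$.

Suppose finally that $p\mid w$. Then $w^2f$ reduces to $u^2Q$, of degree $d-1$, and its leading coefficient has valuation $2$. So there is one place $v\mid p$ with $K_v=\QQ_p$ and $v(t)=-2$, where $A_v$ is a field. At the other places $t$ is integral and $Q(-t)\equiv0$. There $t$, $4+27t$ and all $a_i+t$ are units, hence so are $\operatorname{disc}F$ and all $b_i-\theta$.

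The number $w^2f(0)$ is integral outside $S$, has bounded valuations at the primes of $S$, and tends to infinity with $Y$. For large $Y$ it has a prime factor $p\notin S$, and necessarily $p\nmid uw$. Above $p$ there is a nodal place.

\smallskip\emph{Step 4: conclusion.}
We have shown that $E$ is admissible and that all $\xi_i$ lie in $\Sel_2(E)$. By \eqref{eq:basis}, $\Lambda=\bigoplus_{v\mid2}\delta_v(E)$. By Proposition~\ref{prop:local}(2), the line $\delta_v(E_\beta)$ equals $\delta_v(E)$ if $v(\beta)$ is even, and differs from it otherwise. The formula follows from Proposition~\ref{prop:defect}, and every value occurs by Lemma~\ref{lem:beta}.

We are free to add to $S_1$ finitely many primes outside $S_0$, and these then split completely in $K$. Since $d\ge2$, this allows us to avoid any finite list of fields.
\end{proof}

\section{Examples}\label{s:examples}

\begin{exm}
Let $E:2y^2=x^3-4x+2$, which is a model of the curve $y^2+y=x^3-x$ of conductor $37$. Its cubic field has Minkowski bound less than $3$, and $(\theta)$ is the prime above $2$, so the class number is $1$. We saw in the proof of Theorem~\ref{thm:oddclass} that the classes in $M_1$ vanish at infinity, so $n(E)=0$ over $\QQ$.

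For $K=\QQ(\sqrt{-2})$ we have $T=\{\infty\}$ and $\tau=\rho=1$. Proposition~\ref{prop:base}(2) gives $n(E_K)=0$ and $s(E_K)=2$. The points $(0,1)$ and $(1,\sqrt{-2}/2)$ have the independent classes $[\theta]$ and $[1-\theta]$. So here the Mordell--Weil rank itself attains the upper bound in \eqref{eq:bound}.
\end{exm}

\begin{exm}
Let $K$ be any quadratic field in which $2$ is inert, and let $E:y^2=x^3+2x+2b$ be one of the curves in the proof of Corollary~\ref{coro:lower}. The set $\cT$ has six elements. Three of the differences $s-n$ are odd, hence equal to $1$, and three are even. By Theorem~\ref{thm:mass}(2), the six numbers $2^{s-n}$ add up to $12$. The Selmer ranks are therefore
\[
 n,\quad n,\quad n+1,\quad n+1,\quad n+1,\quad n+2,
\]
where $n=n(E)$. Thus the whole interval \eqref{eq:bound} occurs over every quadratic field of discriminant congruent to $5$ modulo $8$.
\end{exm}

\end{document}
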